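\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=2cm, bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Hyp}[Thm]{Hypothesis}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Xn}{X^{(n)}}

\allowdisplaybreaks

\begin{document}

\title{A maximum principle for the semi-implicit Euler-Maruyama approximation
of non-colliding particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the convergence theorems of Ngo and Taguchi for the
semi-implicit Euler-Maruyama approximation of $d$ non-colliding particles.
An elementary maximum principle shows that the singular repulsion amplifies a
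perturbation of the driving path by a factor of at most $d$ in the supremum norm.
The strong rate of order $1$, the strong rates of order $1/2$ and the path-wise
rate each follow in a few lines, under the original assumptions or weaker ones.\\
\textbf{2020 Mathematics Subject Classification}: 60H35; 65C30; 41A25\\
\textbf{Keywords}: Implicit Euler-Maruyama approximation $\cdot$
non-colliding particle systems $\cdot$ maximum principle $\cdot$
rate of convergence
\end{abstract}

\section{Introduction}

Let $d\geq 2$ particles move on the real line according to the stochastic
differential equation (SDE)
\begin{equation}\label{sde}
 \rd X(t)=\{f(X(t))+b(X(t))\}\rd t+\sigma(X(t))\rd W(t),
 \qquad f_i(x):=\sum_{j\neq i}\frac{\gamma_{i,j}}{x_i-x_j}.
\end{equation}
The state space is $\Delta_d=\{x\in\real^d: x_1<\cdots<x_d\}$, the constants
$\gamma_{i,j}=\gamma_{j,i}$ are non-negative, and $W$ is a standard Brownian motion
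in $\real^d$ with respect to a complete, right-continuous filtration.

The basic example is Dyson's model for the eigenvalues of a matrix Brownian motion
\cite{Dyson}. For existence, uniqueness and the absence of collisions, see
\cite{CL,GM}. Li and Menon \cite{LM} simulated Dyson's model with an explicit scheme,
which may leave $\Delta_d$. Ngo and Taguchi \cite{NT} kept the approximation in
$\Delta_d$ by treating $f$ implicitly, as had been done for scalar equations in
\cite{DNS,Al,NS}, and proved four theorems on its rate of convergence. The strongest
gives order $1$ in $L^p$-norm when $\sigma$ is constant. Later papers deal with a
Milstein scheme \cite{LN}, with radial Dunkl processes \cite{NT24,DNT} and with better
bounds for the inverse moments of the gaps \cite{DN,DNT}. In this line of work the
singular drift is controlled through the inequality
$\langle x-y,f(x)-f(y)\rangle\leq0$.

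The aim of this paper is to derive all four theorems of \cite{NT} from a single
deterministic lemma. To explain the simplification, suppose that $\sigma$ is constant
and let $r_0,\ldots,r_{n-1}$ be the local errors of the scheme. The inequality above
bounds the global error by $C\sum_k|r_k|$, which only gives order $1/2$. To reach
order $1$, the proof in \cite{NT} squares the error recursion, splits $r_k$ into four
iterated integrals and estimates their products with the unknown error. This needs a
discrete martingale built from the error and a Gronwall argument for its moments. We
show instead that, on every path and with a deterministic constant,
\[
 \text{global error}\ \leq\ C\max_{m\leq n}\Big|\sum_{k<m}r_k\Big|.
\]
None of those steps is then needed. The right-hand side involves only the exact
solution, and $\sum_{k<m}r_k$ is an It\^o integral against $f(X)$ and $b(X)$ with
integrands bounded by the step size. The table compares the results; $\hat p$ is the
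order of the moments required in Hypothesis \ref{hyp}, and theorem numbers in
\cite{NT} refer to the arXiv version.
\begin{center}
\begin{tabular}{llll}
\hline
$\sigma$ & maximal error & in \cite{NT} & in this paper\\
\hline
constant & path-wise & Thm 2.5: $\sqrt{(\log n)/n}$ & Thm \ref{thm:path}: the same\\
constant & $L^p$, $p\geq1$ & Thm 2.8: $n^{-1/2}$, $\hat p=3p$
 & Thm \ref{thm:half}: the same\\
constant & $L^p$, $p\geq2$ & Thm 2.9: $n^{-1}$, $\hat p=4p$
 & Thm \ref{thm:one}: $n^{-1}$, $\hat p=3p$\\
general & $L^2$ & Thm 2.10: $n^{-1/4}$, $\hat p=6$
 & Thm \ref{thm:gen}: $n^{-1/2}$, $\hat p=6$\\
\hline
\end{tabular}
\end{center}

The closest earlier argument is Alfonsi's proof of order $1$ for scalar equations
\cite{Al}. He also bounds the error path by path, and we borrow his way of writing the
local errors by It\^o's formula. His bound comes from an Abel summation against a
monotone product of scalars. For a system the factors become non-commuting matrices,
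and we proceed differently: we trap the difference of the accumulated forces in a
polytope. The use of an invariant convex set for such a purpose is due to Dupuis and
Ishii \cite{DI}, for the Skorokhod problem. Summing a symmetric interaction over a
group of extreme coordinates is familiar from consensus dynamics (see \cite{HT}). To
our knowledge, Lemma \ref{lem:max} and its application to \eqref{sde} are new. Rates in
$L^p$-norm for non-constant $\sigma$ are also studied in \cite{DNT}, and we claim no
priority for the improved exponents in the table.

Section \ref{sec:main} contains the complete proof, including the construction of the
scheme, and uses no result of the papers above. Section \ref{sec:ex} is a supplement.
It discusses Dyson's model and shows that the same lemma gives the rate
$\sqrt{(\log n)/n}$ in $L^p$-norm without any inverse moments.

\section{Approximation for non-colliding processes}\label{sec:main}

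We fix $T>0$ and work in the setting of the convergence theorems of \cite{NT}.

\begin{Ass}\label{ass}\leavevmode
\begin{enumerate}
 \item[(A1)] $\gamma_{i,j}=\gamma_{j,i}\geq0$ for $i\neq j$, and $\gamma_{i,i+1}>0$
 for $1\leq i<d$.
 \item[(A2)] $b:\real^d\to\real^d$ and $\sigma:\real^d\to\real^{d\times d}$ are
 globally Lipschitz, and $\sigma$ is bounded.
 \item[(A3)] $X$ is a strong solution of \eqref{sde} which almost surely stays in
 $\Delta_d$ on $[0,T]$.
\end{enumerate}
\end{Ass}

For a vector or a matrix, $|\cdot|$ denotes the \emph{largest absolute value of an
entry}, and $\|\xi\|_p:=\e[|\xi|^p]^{1/p}$. The letter $C$ stands for finite
deterministic constants which do not depend on the number $n$ of steps. As in
\cite{NT} they may depend on $d$, so the theorems hold equally for the Euclidean norm.
We put $h:=T/n$, $t_k:=kh$, and $\eta(s):=t_k$, $\kappa(s):=t_{k+1}$ for
$s\in[t_k,t_{k+1})$.

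We use two standard estimates. The first is the discrete Gronwall inequality, proved
by induction: for $a_0,\ldots,a_n\in[0,\infty]$ and $A,K\in[0,\infty)$,
\begin{equation}\label{gronwall}
 a_m\leq A+Kh\sum_{k<m}a_k\ \text{ for all } m
 \quad\Longrightarrow\quad a_m\leq A(1+Kh)^m\leq A\exp(KT).
\end{equation}
The second follows from the H\"older and Burkholder-Davis-Gundy inequalities (see
\cite{RY}): for $p\geq2$, $\tau\in[0,T]$ and any It\^o process with coefficients
$\alpha$ and $\beta$,
\begin{equation}\label{bdg}
 \e\Big[\sup_{t\leq\tau}\Big|\int_0^t\alpha(s)\rd s+\int_0^t\beta(s)\rd W(s)\Big|^p\Big]
 \leq C\int_0^\tau\e\big[|\alpha(s)|^p+|\beta(s)|^p\big]\rd s.
\end{equation}

\subsection{Semi-implicit Euler-Maruyama scheme}

The scheme of \cite{NT} starts from $\Xn(0)=X(0)$ and takes $\Xn(t_{k+1})\in\Delta_d$
such that
\begin{equation}\label{scheme}
 \Xn(t_{k+1})=\Xn(t_k)+\big\{f(\Xn(t_{k+1}))+b(\Xn(t_k))\big\}h
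 +\sigma(\Xn(t_k))\{W(t_{k+1})-W(t_k)\}.
\end{equation}
It is well defined and adapted by the next proposition, whose proof is the usual
construction of a proximal map \cite{Mo}.

\begin{Prop}
The map $\xi\mapsto\xi-hf(\xi)$ is a diffeomorphism from $\Delta_d$ onto $\real^d$.
\end{Prop}

\begin{proof}
For $a\in\real^d$, the function
$U(\xi):=\frac12\sum_i(\xi_i-a_i)^2-h\sum_{i<j}\gamma_{i,j}\log(\xi_j-\xi_i)$
on the convex set $\Delta_d$ has gradient $\xi-hf(\xi)-a$ and a positive definite
Hessian. It tends to $+\infty$ as $|\xi|\to\infty$, and also at the boundary because
$\gamma_{i,i+1}>0$. Hence it has exactly one critical point. The map is therefore
bijective, and its inverse is smooth by the inverse function theorem.
\end{proof}

\subsection{A maximum principle}

The following lemma is the only stability property of $f$ that we need.

\begin{Lem}\label{lem:max}
Let $x$ and $y$ be measurable functions from $[0,T)$ to a compact subset of
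$\Delta_d$, and let $u(t):=\int_0^t\{f(x(s))-f(y(s))\}\rd s$. Then, for
$m=1,\ldots,n$,
\[
 |u(t_m)|\leq(d-1)\sup_{0\leq s<t_m}|x(s)-y(s)-u(\kappa(s))|.
\]
\end{Lem}

\begin{proof}
Let $c$ be the supremum. For a set $S\subset\{1,\ldots,d\}$ with $\ell$ elements, put
\[
 \Phi_k(S):=\sum_{i\in S}u_i(t_k)-c\,\ell(d-\ell).
\]
Fix $1\leq k\leq m$ and let $S$ maximise $\Phi_k$. If $i\in S$ and $j\notin S$, then
comparing $S$ with $S\setminus\{i\}$ and with $S\cup\{j\}$ gives
\[
 u_i(t_k)\geq c(d-2\ell+1),\qquad u_j(t_k)\leq c(d-2\ell-1).
\]
Thus $u_i(t_k)-u_j(t_k)\geq2c$, and by the definition of $c$,
\[
 x_i(s)-x_j(s)\geq y_i(s)-y_j(s),\qquad s\in[t_{k-1},t_k).
\]
The two sides have the same sign, namely that of $i-j$, so taking reciprocals reverses
the inequality. Since the forces between members of $S$ cancel in pairs,
\[
 \Phi_k(S)-\Phi_{k-1}(S)=\sum_{i\in S,\,j\notin S}\int_{t_{k-1}}^{t_k}
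 \Big\{\frac{\gamma_{i,j}}{x_i(s)-x_j(s)}-\frac{\gamma_{i,j}}{y_i(s)-y_j(s)}\Big\}\rd s
 \leq0.
\]
Therefore $\max\Phi_m\leq\max\Phi_{m-1}\leq\cdots\leq\max\Phi_0=0$. In particular
$\Phi_m(\{i\})\leq0$, that is, $u_i(t_m)\leq(d-1)c$ for every $i$. Exchanging $x$ and
$y$ gives the same bound for $-u_i(t_m)$.
\end{proof}

We apply the lemma to the error $e(t_k):=X(t_k)-\Xn(t_k)$, taking
$x(s)=X(\kappa(s))$ and $y(s)=\Xn(\kappa(s))$. Summing \eqref{scheme} and subtracting
from \eqref{sde}, we get $e(t_k)=u(t_k)+R(t_k)+Z(t_k)$, where
\begin{align*}
 R(t)&:=\int_0^t\{f(X(s))-f(X(\kappa(s)))\}\rd s
   +\int_0^t\{b(X(s))-b(X(\eta(s)))\}\rd s\\
 &\qquad+\int_0^t\{\sigma(X(s))-\sigma(X(\eta(s)))\}\rd W(s)
\end{align*}
is the accumulated local error, and
\[
 Z(t):=\int_0^t\{b(X(\eta(s)))-b(\Xn(\eta(s)))\}\rd s
   +\int_0^t\{\sigma(X(\eta(s)))-\sigma(\Xn(\eta(s)))\}\rd W(s).
\]
Hence $x(s)-y(s)-u(\kappa(s))=R(\kappa(s))+Z(\kappa(s))$. With the notation
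$e_m^*:=\max_{k\leq m}|e(t_k)|$ and $R^*:=\max_{k\leq n}|R(t_k)|$,
Lemma \ref{lem:max} yields
\begin{equation}\label{key}
 e_m^*\leq d\,\Big(R^*+\max_{k\leq m}|Z(t_k)|\Big),\qquad m=0,\ldots,n.
\end{equation}
The singular term $f(\Xn)$ has disappeared.

\subsection{The case of constant diffusion coefficient}

If $\sigma$ is constant, the stochastic integrals in $R$ and $Z$ vanish. Let $L$ be
the Lipschitz constant of $b$. Then \eqref{key} gives
$e_m^*\leq dR^*+dLh\sum_{k<m}e_k^*$, and by \eqref{gronwall},
\begin{equation}\label{stab}
 e_n^*=\max_{k\leq n}|X(t_k)-\Xn(t_k)|\leq d\exp(dLT)\,R^*\qquad\text{a.s.}
\end{equation}
It remains to estimate $R^*$. Put
$G(x):=1+|x|+\max_{1\leq i<d}(x_{i+1}-x_i)^{-1}$. Since $|x_i-x_j|^{-1}\leq G(x)$ for
$i\neq j$, and $1/v-1/w=(w-v)/(vw)$, both $g=f$ and $g=b$ satisfy
\begin{equation}\label{G}
 |g(x)|\leq CG(x),\qquad |g(x)-g(y)|\leq CG(x)G(y)|x-y|,\qquad x,y\in\Delta_d.
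\end{equation}

\begin{Thm}\label{thm:path}
Let $\sigma$ be constant. There is a finite random variable $\zeta$ such that, almost
surely, for all $n\geq2$,
\[
 \max_{k\leq n}|X(t_k)-\Xn(t_k)|\leq\zeta\sqrt{\frac{\log n}{n}}.
\]
\end{Thm}

\begin{proof}
For a path $w$ on $[0,T]$, write $\omega_n(w):=\sup_{|t-s|\leq h}|w(t)-w(s)|$. By
(A3) and continuity, $G^*:=\sup_{t\leq T}G(X(t))$ is almost surely finite. By
\eqref{G} and \eqref{sde},
\[
 R^*\leq C(G^*)^2\omega_n(X),\qquad \omega_n(X)\leq C\{G^*h+\omega_n(W)\}.
\]
L\'evy's modulus of continuity gives
$\sup_{n\geq2}\omega_n(W)\sqrt{n/\log n}<\infty$ almost surely. Now apply
\eqref{stab}.
\end{proof}

The rates in $L^p$-norm are stated under the following condition, which is
Hypothesis 2.7 of \cite{NT}.

\begin{Hyp}\label{hyp}
For a given $\hat p>0$ there is $\hat C<\infty$ such that, for all $s,t\in[0,T]$,
\[
 \e[|X(t)|^{\hat p}]+\max_{1\leq i<d}\e[(X_{i+1}(t)-X_i(t))^{-\hat p}]\leq\hat C,
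 \qquad \e[|X(t)-X(s)|^{\hat p}]\leq\hat C|t-s|^{\hat p/2}.
\]
\end{Hyp}

It implies $\sup_{t\leq T}\|G(X(t))\|_{\hat p}<\infty$. By Jensen's inequality, it
remains true when $\hat p$ is decreased.

\begin{Thm}\label{thm:half}
Let $\sigma$ be constant and $p\geq1$. If Hypothesis \ref{hyp} holds with
$\hat p=3p$, then for all $n\geq1$,
\[
 \e\Big[\max_{k\leq n}|X(t_k)-\Xn(t_k)|^p\Big]^{1/p}\leq\frac{C}{n^{1/2}}.
\]
\end{Thm}

\begin{proof}
For $g\in\{f,b\}$, \eqref{G} and H\"older's inequality give
\begin{equation}\label{holder}
 \|g(X(s))-g(X(t))\|_p
 \leq C\|G(X(s))\|_{3p}\|G(X(t))\|_{3p}\|X(s)-X(t)\|_{3p}\leq C|t-s|^{1/2}.
\end{equation}
Hence $\|R^*\|_p\leq Ch^{1/2}$ by Minkowski's inequality. Now apply \eqref{stab}.
\end{proof}

We come to the rate of order $1$. The next statement contains Theorem 2.9 of
\cite{NT}, which assumes $\hat p=4p$ and $b_i\in C_b^2(\real^d;\real)$.

\begin{Thm}\label{thm:one}
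Let $\sigma$ be constant, let $b$ be of class $C^2$ with bounded first and second
derivatives, and let $p\geq2$. If Hypothesis \ref{hyp} holds with $\hat p=3p$, then
for all $n\geq1$,
\[
 \e\Big[\max_{k\leq n}|X(t_k)-\Xn(t_k)|^p\Big]^{1/p}\leq\frac{C}{n}.
\]
\end{Thm}

\begin{proof}
Let $g\in\{f,b\}$. As $X$ stays in $\Delta_d$, It\^o's formula gives
$\rd g(X)=\alpha_g(X)\rd s+\beta_g(X)\rd W$, where
\[
 \alpha_g:=\sum_i(f_i+b_i)\partial_ig
 +\frac12\sum_{i,j}(\sigma\sigma^{\top})_{i,j}\partial_i\partial_jg,
 \qquad \beta_g:=(\partial_1g,\ldots,\partial_dg)\,\sigma .
\]
Since $|f+b|\leq CG$, $|\partial_ig|\leq CG^2$ and
$|\partial_i\partial_jg|\leq CG^3$, we have $|\alpha_g|+|\beta_g|\leq CG^3$.
Integration by parts on each interval of the grid shows that
\[
 R(t_k)=\int_0^{t_k}(\eta(s)-s)\,\rd f(X(s))+\int_0^{t_k}(\kappa(s)-s)\,\rd b(X(s)).
\]
Both integrands are deterministic and bounded by $h$ in absolute value, so
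\eqref{bdg} gives
\[
 \e[(R^*)^p]\leq Ch^p\int_0^T\e[G(X(s))^{3p}]\rd s\leq Ch^p.
\]
Now apply \eqref{stab}.
\end{proof}

\subsection{The case of general diffusion coefficient}

With \eqref{key} in hand, we can argue as for the Euler-Maruyama scheme with Lipschitz
coefficients.

\begin{Thm}\label{thm:gen}
Let $p\geq2$. If Hypothesis \ref{hyp} holds with $\hat p=3p$, then for all $n\geq1$,
\[
 \e\Big[\max_{k\leq n}|X(t_k)-\Xn(t_k)|^p\Big]^{1/p}\leq\frac{C}{n^{1/2}}.
\]
\end{Thm}

\begin{proof}
The estimate \eqref{holder} holds for any $\sigma$. We use it for the first two
integrals in $R$, and we use \eqref{bdg} together with
$\|\sigma(X(s))-\sigma(X(\eta(s)))\|_p\leq Ch^{1/2}$ for the third. This gives
$\|R^*\|_p\leq Ch^{1/2}$. The integrands in $Z$ are bounded by $C|e(\eta(s))|$, so by
\eqref{key} and \eqref{bdg},
\[
 \e[(e_m^*)^p]\leq Ch^{p/2}+Ch\sum_{k<m}\e[(e_k^*)^p],\qquad m=0,\ldots,n.
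\]
The claim follows from \eqref{gronwall}.
\end{proof}

The case $p=2$ implies both assertions of Theorem 2.10 of \cite{NT}, which are
$\max_k\|e(t_k)\|_2\leq Cn^{-1/2}$ and $\|e_n^*\|_2\leq Cn^{-1/4}$. All four theorems
are now proved.

\section{Examples}\label{sec:ex}

\subsection{Dyson Brownian motion and Dyson-Ornstein-Uhlenbeck process}

Let $\gamma_{i,j}=\gamma\geq1/2$, $\sigma=I_d$ and $b(x)=-\theta x$ with
$\theta\geq0$, and let $X(0)\in\Delta_d$ be deterministic. By Theorems 2.2 and 2.7 of
\cite{DNT}, (A3) holds, $X$ has bounded moments of every order on $[0,T]$, and its gaps
have bounded inverse moments of every positive order less than $2\gamma-1$. For
$1\leq\hat p<2\gamma-1$, the bound on the increments in Hypothesis \ref{hyp} then
follows from \eqref{sde} and Minkowski's inequality. Theorem \ref{thm:one}, in which
$b$ need not be bounded, thus gives order $1$ for $2\leq p<(2\gamma-1)/3$ and every
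$d$.

For small $\gamma$ the hypothesis fails. If $d=2$ and $\theta=0$, then
$(X_2-X_1)/\sqrt2$ is a Bessel process of dimension $1+2\gamma$, whose inverse moment
of order $1+2\gamma$ is infinite at every positive time. So even $\hat p=3$ is not
available for the eigenvalues of real symmetric ($\gamma=1/2$) or Hermitian
($\gamma=1$) Brownian matrices. The next subsection covers these cases.

\subsection{Systems without inverse moments}

We return to Assumption \ref{ass}, and put
$N(t):=\int_0^t\sigma(X(s))\rd W(s)$ and $V(t):=\int_0^tb(X(s))\rd s+N(t)$. We first
bound the increments of $X$ by testing the force against an interior point, a
classical device for reflected equations in convex domains \cite{Ta}.

\begin{Lem}\label{lem:mod}
Almost surely, for all $0\leq s<t\leq T$,
\[
 |X(t)-X(s)|\leq C\Big\{\sqrt{t-s}+\sup_{s\leq r\leq t}|V(r)-V(s)|\Big\}.
\]
\end{Lem}

\begin{proof}
Let $c$ be the supremum and put $a_i(r):=X_i(s)+V_i(r)-V_i(s)+2ci$ for $r\in[s,t]$.
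Then $a(r)\in\Delta_d$ and $|a(r)-X(s)|\leq(2d+1)c$. The path $X-a$ is differentiable
with derivative $f(X)$, so
\[
 \frac12\frac{\rd}{\rd r}\sum_i(X_i-a_i)^2
 =\sum_{i<j}\gamma_{i,j}\Big(1-\frac{a_j-a_i}{X_j-X_i}\Big)\leq\sum_{i<j}\gamma_{i,j}.
\]
Hence $|X(t)-a(t)|^2\leq C(c^2+t-s)$, and the claim follows.
\end{proof}

\begin{Thm}
Let $p\geq2$ and $\e[|X(0)|^p]<\infty$. Then for all $n\geq2$,
\[
 \e\Big[\max_{k\leq n}|X(t_k)-\Xn(t_k)|^p\Big]^{1/p}\leq C\sqrt{\frac{\log n}{n}}.
\]
\end{Thm}

\begin{proof}
Step 1: We show that $\|\omega_n(X)\|_p\leq C\sqrt{h\log n}$. Lemma \ref{lem:mod} with
$s=0$ and Gronwall's inequality give
$\sup_t|X(t)|\leq C\{1+|X(0)|+\sup_t|N(t)|\}$, which is in $L^p$ by \eqref{bdg}. A
second application of the lemma gives
$\|\omega_n(X)\|_p\leq C\{\sqrt h+\|\omega_n(N)\|_p\}$. Moreover,
\[
 \omega_n(N)\leq3\max_{i,\,k<n}\ \sup_{t_k\leq t\leq t_{k+1}}|N_i(t)-N_i(t_k)|.
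\]
A continuous martingale $M$ which starts at $0$ and has quadratic variation at most $v$
satisfies $\p(\sup|M|>\lambda)\leq2\exp(-\lambda^2/(2v))$ (see
\cite[Chapter IV]{RY}). As $\sigma$ is bounded, this applies with $v=Ch$ to each of the
$dn$ martingales above. Therefore
\[
 \p\big(\omega_n(N)^2>Ch(\log n+\lambda)\big)\leq2d\exp(-\lambda),\qquad\lambda>0,
\]
and so $\|\omega_n(N)\|_p\leq C\sqrt{h\log n}$.

Step 2: We apply Lemma \ref{lem:max} with $x(s)=X(s)$ and $y(s)=\Xn(\kappa(s))$. Now
$e(t_k)=u(t_k)+\widetilde Z(t_k)$, where $\widetilde Z$ is defined like $Z$ with $X(s)$
in place of $X(\eta(s))$. Thus
\[
 x(s)-y(s)-u(\kappa(s))=X(s)-X(\kappa(s))+\widetilde Z(\kappa(s)),
\]
and the lemma gives
\[
 e_m^*\leq d\,\Big(\omega_n(X)+\max_{k\leq m}|\widetilde Z(t_k)|\Big).
\]
The integrands in $\widetilde Z$ are bounded by $C\{\omega_n(X)+|e(\eta(s))|\}$. By
\eqref{bdg},
\[
 \e[(e_m^*)^p]\leq C\,\e[\omega_n(X)^p]+Ch\sum_{k<m}\e[(e_k^*)^p],
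 \qquad m=0,\ldots,n.
\]
The claim follows from \eqref{gronwall} and Step 1.
\end{proof}

\end{document}
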